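\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\Cov}{Cov}

\title[Maximal Displacement in the Voter Model]{Maximal Displacement of a Neutral Mutant in the Voter Model with Long-Range Dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the voter model on $\Z^d$, started from a single mutant, in which offspring are dispersed according to a symmetric law $p(x)\sim c|x|^{-d-\alpha}$. The mutant family dies out, and so there is a greatest distance $M$ that it ever reaches. We find the sharp asymptotics of $P\{M>r\}$ for every $d\ge1$ and every $\alpha>0$. The decay rate $r^{-\alpha/2}$ of critical branching stable processes is correct if and only if the dispersal walk is transient and $\alpha\le 4$. On the line it is replaced by $r^{-\alpha/(1+\alpha)}$ for $1<\alpha<2$, by $r^{-\alpha/3}$ for $2<\alpha<3$, and by $r^{-1}$ for $\alpha\ge3$. For dispersal laws of finite variance we give, in every dimension, a necessary and sufficient condition for the tail of $M$ to be given by the Brownian scaling limit.
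\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{A Neutral Mutant in the Voter Model}

This paper concerns the distance travelled by a selectively neutral mutation in a population of constant density. Fix a symmetric probability distribution $p$ on $\Z^d\setminus\{0\}$ whose support generates $\Z^d$. The \emph{voter model}, or stepping stone model with one individual at each site of $\Z^d$, evolves by the following rules:

(A) Every individual gives birth at rate $1$, independently of the others.

(B) The child of an individual at $x$ is sent to $x+z$ with probability $p(z)$. It replaces the occupant of that site, and it has the type of its parent.

At time $0$ the individual at the origin is the only mutant. Let $\eta_t$ be the set of sites held by mutants at time $t$. Since $|\eta_t|$ is a nonnegative integer-valued martingale, the mutants eventually disappear. We study the \emph{maximal displacement} and its tail,
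\[
M=\max\{|x|: x\in\eta_t\text{ for some }t\ge0\},\qquad u(r)=P\{M>r\}.
\]

Write $H(r)=\sum_{|z|>r}p(z)$, and let $\gamma$ be the probability that the random walk with step law $p$ never returns to its starting point. Whenever $p$ has finite variance we assume that its covariance matrix is $\sigma^2$ times the identity. This is automatic if $d=1$ or if $p$ has the symmetries of the lattice. For $p$ of finite variance set
\begin{equation}\label{eq:b}
b(r)=r\quad(d=1),\qquad b(r)=\frac{\pi r^2}{\log r}\quad(d=2),\qquad b(r)=\frac{\gamma r^2}{\sigma^2}\quad(d\ge3).
\end{equation}
We also need the constants
\[
\kappa=\frac{3^{1/3}\,\Gamma(2/3)}{\Gamma(1/3)},\qquad A_1=\frac{\Gamma(1/4)^2}{(2\pi)^{3/2}},\qquad A_d=w(0)\quad(d\ge2),
\]
where $w$ is the positive solution of $\frac12\Delta w=w^2$ in the unit ball of $\R^d$ that blows up at the boundary. Our main result covers all dimensions and all power laws.

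\begin{thm}\label{thm:main}
Suppose that $p(x)\sim c|x|^{-d-\alpha}$ as $|x|\to\infty$, where $c,\alpha>0$. Let $\alpha_*=3$ if $d=1$ and $\alpha_*=4$ if $d\ge2$.

\emph{(a)} If $\alpha<\alpha_*$, then as $r\to\infty$,
\begin{equation}\label{eq:table}
u(r)\sim
\begin{cases}
\bigl(H(r)/\gamma\bigr)^{1/2} & \text{if $d\ge3$ or $\alpha<d$},\\[2pt]
\pi^{-1}r^{-1/2}(\log r)^{1/2} & \text{if $d=1$, $\alpha=1$},\\[2pt]
\kappa_\alpha\, r^{-\alpha/(1+\alpha)} & \text{if $d=1$, $1<\alpha<2$},\\[2pt]
\kappa\,\bigl(\tfrac43r^2\log r\bigr)^{-1/3} & \text{if $d=1$, $\alpha=2$},\\[2pt]
\kappa\,\bigl(H(r)/\sigma^2\bigr)^{1/3} & \text{if $d=1$, $2<\alpha<3$},\\[2pt]
\pi^{-1/2}r^{-1}(\log\log r)^{1/2} & \text{if $d=2$, $\alpha=2$},\\[2pt]
\bigl(\alpha H(r)\log r/(4\pi\sigma^2)\bigr)^{1/2} & \text{if $d=2$, $2<\alpha<4$},
\end{cases}
\end{equation}
where $\kappa_\alpha\in(0,\infty)$ depends only on $\alpha$.

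\emph{(b)} If $\alpha\ge\alpha_*$, then $u(r)\sim A/b(r)$. Here $A=A_d$, except when $\alpha=\alpha_*$ and $d\ne2$. In that case $A_d<A<\infty$, and $A$ is given by \eqref{eq:A} below.
\end{thm}

The constant $\kappa_\alpha$ is defined in terms of coalescing stable processes, and we have no closed form for it. The second theorem identifies exactly when long jumps can be ignored. It assumes no regularity of $p$.

\begin{thm}\label{thm:iff}
Suppose that $p$ has finite variance. Then $u(r)\sim A_d/b(r)$ if and only if $r^2b(r)H(r)\to0$, that is, if and only if
\[
H(r)=\begin{cases}o(r^{-3})&\text{for }d=1,\\ o(r^{-4}\log r)&\text{for }d=2,\\ o(r^{-4})&\text{for }d\ge3.\end{cases}
\]
\end{thm}

The same estimates settle the corresponding question for a half-line of mutants.

\begin{cor}\label{cor:front}
Suppose that $d=1$ and that $p$ has finite variance. Start with mutants at all sites $x\le0$, and let $X_t$ be the position of the rightmost mutant. Then $(X_{nt}/(\sigma\sqrt n))_{t\ge0}$ converges in law to standard Brownian motion, in the Skorokhod topology, if and only if $r^3H(r)\to0$.
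\end{cor}

\subsection{Discussion}

Sawyer and Fleischman \cite{SF} posed the problem of the maximal range of a neutral mutant, and solved it for critical branching Brownian motion, where the tail is of order $r^{-2}$. Lalley and Shao extended this to branching random walks \cite{LS1}. For the critical branching symmetric $\alpha$-stable process they proved that the rightmost point visited has tail $(2/\alpha)^{1/2}r^{-\alpha/2}$ \cite{LS2}. The two behaviors meet at $\alpha=4$ \cite{JM,Hul}, and branching models are by now well understood; see \cite{HJRS,HZ,Leh,Pro}. In all of these models the mutants reproduce independently. In a population of fixed density they do not, because a mutant child may replace another mutant.

For the voter model, Holmes and Perkins \cite{HP} proved that $u(r)\sim A_d/b(r)$ when $d\ge2$ and $p$ has bounded support. Merle \cite{Mer} estimated the probability of reaching a given distant site, assuming exponential moments. We know of no earlier result on the tail of $M$ for heavy-tailed $p$. Theorem~\ref{thm:main} shows that competition between mutants changes only the constant when the dispersal walk is transient. When the walk is recurrent it changes the order of magnitude, and for $d=1<\alpha$ it changes the exponent. Note also that in four lines of \eqref{eq:table} the answer does not depend on $c$.

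The convergence in Corollary~\ref{cor:front} was proved by Belhaouari, Mountford, Sun and Valle \cite{BMSV} under a moment of order $3+\eps$. They showed that it fails if a moment of order less than $3$ is infinite. The corollary closes this gap for symmetric $p$.

\subsection{Heuristics}

Let $R(t)$ be the expected number of sites visited by the dispersal walk in time $2t$. The family survives to time $t$ with probability of order $1/R(t)$. If it survives, it has about $R(t)$ members and has produced about $tR(t)$ children. One of these is likely to have been sent farther than $r$ as soon as
\[
tR(t)H(r)\approx1 .
\]
If $R(t)\approx t^{\varrho}$, this suggests that $u(r)\approx r^{-\alpha\varrho/(1+\varrho)}$. The values $\varrho=1$, $1/\alpha$ and $1/2$ give the exponents $\alpha/2$, $\alpha/(1+\alpha)$ and $\alpha/3$. The first case is the heuristic of \cite{LS2}. Alternatively, the family can survive for time $r^2$ and diffuse to distance $r$. This is the more likely route when $\alpha>2(1+\varrho)$, which explains the value of $\alpha_*$.

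\subsection{Scaling limits}

The rescaled voter model converges to super-Brownian motion when $d\ge2$ and the variance is finite \cite{CDP,BCL}; stable analogues are in \cite{He}. For $d=1<\alpha$ the natural limit is not a branching process. It is a continuum stepping stone model, dual to coalescing stable processes \cite{DEFKZ}. These limits do not by themselves determine the tail of $M$. For $\alpha<\alpha_*$ the distance $r$ is reached by a single birth, far outside the scale of the limit.

We shall prove that in this range
\begin{equation}\label{eq:onejump}
u(r)\sim m(H(r)),\qquad\text{where}\quad m(h)=E\Bigl[1-\exp\Bigl(-h\int_0^\infty|\eta_t|\dd t\Bigr)\Bigr].
\end{equation}
The function $m$ is the tunneling probability studied by Durrett and Moseley \cite{DM}. They found its asymptotics, including the constant $\kappa$, for nearest-neighbor dispersal. We obtain its asymptotics for all the laws above, and indeed for every symmetric $p$ when $d\ge2$. The main tool is that distinct families are negatively dependent. The error made in treating them as independent is therefore bounded by a covariance, which can be computed exactly.

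\subsection{Plan of the paper}

Section~\ref{sec:prelim} contains moment formulas and the negative dependence inequality. In section~\ref{sec:apriori} we bound the survival probability and the distance that can be covered by short jumps. The asymptotics of $m$ are found in section~\ref{sec:occ}. In section~\ref{sec:proofs} a Feynman-Kac representation relates $u$ to the occupation measure of the family, and the main results follow.

\section{Preliminaries on the Voter Model}\label{sec:prelim}

\subsection{Ancestral lines}

We use the graphical construction \cite{Lig}. For each ordered pair $(x,y)$, \emph{arrows} from $x$ to $y$ occur at the times of an independent Poisson process of rate $p(y-x)$, and each arrow represents a birth. Following arrows backwards from a site at time $t$ gives its \emph{ancestral line}. Read backwards in time, ancestral lines are coalescing random walks.

Let $\eta^A_t$ be the set of sites whose line at time $t$ starts in $A$, and write $\eta^x_t=\eta_t^{\{x\}}$. Disjoint sets have disjoint families. Put
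\[
U^A_T=\int_0^T|\eta^A_t|\dd t,\qquad U_T=U_T^{\{0\}},\qquad \rho(t)=P\{\eta_t\ne\emptyset\}.
\]
Let $S$ be the rate one random walk with step law $p$, started at $0$. By translation invariance and time reversal, for every nonnegative path functional $F$,
\begin{equation}\label{eq:mto}
E\sum_{y\in\eta_t}F(\text{ancestral line of }y)=EF\bigl((S_s)_{s\le t}\bigr).
\end{equation}

Let $q_t(z)$ be the probability that independent walks started at $0$ and $z$ meet by time $t$, and let $R(t)=\sum_zq_t(z)$. This is the expected number of sites visited by $S$ up to time $2t$. By time reversal, the chance that a jump at time $t$ lands on a new site is nonincreasing in $t$. Hence $R$ is concave, and
\begin{equation}\label{eq:concave}
R(Kt)\le KR(t)\quad\text{for }K\ge1,\qquad R(t)\le1+2t .
\end{equation}

\begin{lem}\label{lem:moments}
For $f\ge0$ we have $E\sum_{x,y\in\eta_t}f(x-y)=\sum_zf(z)q_t(z)$. Moreover
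\[
E|\eta_t|=1,\qquad E|\eta_t|^2=R(t),\qquad E|\eta_t|^3\le4R(t)^2,
\]
and $\Cov(|\eta^x_s|,|\eta^y_t|)=-q_{s\wedge t}(x-y)$ for $x\ne y$.
\end{lem}

\begin{proof}
By translation invariance, $\sum_xP\{x,x+z\in\eta_t\}$ is the probability that the lines of $0$ and $z$ coalesce. This gives the first formula and the second moment. The first moment is a case of \eqref{eq:mto}.

Similarly, $E|\eta_t|^3$ is the sum over $y,z$ of the probability that the lines of $0,y,z$ all coalesce. Build these lines one after another from independent walks $S^1$, $y+S^2$, $z+S^3$. The second walk must meet the first, and the third must meet one of the other two. If $\mathcal R_{ij}$ is the number of sites visited by $S^i-S^j$ up to time $t$, it follows that
\[
E|\eta_t|^3\le E\,\mathcal R_{12}(\mathcal R_{13}+\mathcal R_{23})\le2E\mathcal R_{12}^2\le4R(t)^2 .
\]
The last step uses the strong Markov property at the first visit to one of two given sites.

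Finally, the transition kernel of two independent walks killed on meeting is symmetric. Therefore $E|\eta^x_t||\eta^y_t|=1-q_t(x-y)$. The case $s\ne t$ follows from the martingale property.
\end{proof}

\subsection{The range of the dispersal walk}

Let $\psi(\theta)=\sum_zp(z)(1-\cos\theta\cdot z)$ and $G(t)=\int_0^tP\{S_s=0\}\dd s$. Each law in Theorems~\ref{thm:main} and~\ref{thm:iff} falls into one of two cases.

In the \emph{mean-field case}, $G$ is slowly varying. This holds whenever $d\ge2$, since then $P\{S_t=0\}=O(1/t)$. It also holds if $d=1$ and $\alpha\le1$. If $d\ge3$ or $\alpha<d$, the walk is transient and $G(t)\to1/\gamma$. The remaining cases we need are
\begin{equation}\label{eq:G}
G(t)\sim\begin{cases}(c\pi^2)^{-1}\log t& \text{if }d=\alpha=1,\\ (c\pi^2)^{-1}\log\log t&\text{if }d=\alpha=2,\\ (2\pi\sigma^2)^{-1}\log t&\text{if $d=2$ and the variance is finite}.\end{cases}
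\end{equation}
These follow by Fourier inversion, because as $\theta\to0$ the function $\psi(\theta)$ is asymptotic to $c\pi|\theta|$, $\frac12c\pi|\theta|^2\log(1/|\theta|)$ and $\frac12\sigma^2|\theta|^2$, respectively.

In the \emph{point-recurrent case}, $d=1$ and either $\alpha>1$ or the variance is finite. For large real $n$ set
\begin{equation}\label{eq:an}
a_n=\begin{cases}(cn)^{1/\alpha}&\text{if }1<\alpha<2,\\ (cn\log n)^{1/2}&\text{if }\alpha=2,\\ \sigma n^{1/2}&\text{if the variance is finite.}\end{cases}
\end{equation}
Then $(S_{nt}/a_n)_{t\ge0}$ converges in law to a stable process $Z$ of index $\beta\in(1,2]$. In the first line of \eqref{eq:an}, $Z$ has L\'evy measure $|y|^{-1-\alpha}\dd y$. In the other two it is standard Brownian motion.

It is convenient to average over time. Let $\mathbf e$ be a unit exponential variable, and put $\bar q_s(z)=Eq_{s\mathbf e}(z)$ and $\bar R(s)=ER(s\mathbf e)$. By the strong Markov property,
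\begin{equation}\label{eq:resolvent}
\bar q_s(z)=\frac{g_s(z)}{g_s(0)},\qquad \bar R(s)=\frac{s}{g_s(0)},
\end{equation}
where
\[
g_s(z)=\int_0^\infty e^{-t/s}P\{S_{2t}=z\}\dd t=\frac{s}{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\cos\theta\cdot z}{1+2s\psi(\theta)}\dd\theta .
\]
By monotonicity and concavity, $q_s\le e\bar q_s$ and $R(s)/e\le\bar R(s)\le R(s)$.

\begin{lem}\label{lem:range}
\emph{(a)} In the mean-field case, $R(t)\sim2t/G(t)$ and $\sum_zq_t(z)^2=o(R(t))$ as $t\to\infty$.

\emph{(b)} In the point-recurrent case, $R(n)\asymp a_n$, and for every $\delta>0$,
\[
\lim_{\eps\to0}\ \liminf_{n\to\infty}\ \min_{|z|\le\eps a_n}q_{\delta n}(z)=1 .
\]
\end{lem}

\begin{proof}
(a) Karamata's Abelian theorem gives $g_s(0)\sim G(s)/2$. The first claim follows from \eqref{eq:resolvent} and his Tauberian theorem. Next, by the Chapman-Kolmogorov equations and the inequality $xe^{-x}\le2(e^{-x/2}-e^{-x})$,
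\[
\frac{\sum_z\bar q_s(z)^2}{\bar R(s)}=\frac1{g_s(0)}\int_0^\infty\frac ts\,e^{-t/s}P\{S_{2t}=0\}\dd t\le2\,\frac{g_{2s}(0)-g_s(0)}{g_s(0)}\longrightarrow0 .
\]

(b) The function $\psi$ is regularly varying at $0$ with index $\beta$ and is positive elsewhere on $[-\pi,\pi]$. Fix $\beta'\in(1,\beta)$. By Potter's bounds, the functions $(1+2n\psi(\theta/a_n))^{-1}$ are at most $C/(1+|\theta|^{\beta'})$ for $|\theta|\le\pi a_n$. They converge pointwise to a positive limit. Hence $g_n(0)\asymp n/a_n$, and so $R(n)\asymp a_n$. For $|z|\le\eps a_n$ the same bound gives
\[
(1-e^{-\delta})(1-q_{\delta n}(z))\le1-\bar q_n(z)\le C\int_\R\frac{1\wedge(\eps\theta)^2}{1+|\theta|^{\beta'}}\dd\theta ,
\]
and the right side tends to $0$ with $\eps$.
\end{proof}

\subsection{Negative dependence}

We use the van den Berg-Kesten-Reimer inequality \cite{Rei}. It states that on a finite product of finite probability spaces, the probability that several events can be certified by disjoint sets of coordinates is at most the product of their probabilities. The idea of applying it to coalescing walks is due to van den Berg and Kesten \cite{BK}.

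\begin{lem}\label{lem:BKR}
Let $B_1,\dots,B_k\subset\Z^d$ be disjoint finite sets and let $T<\infty$. Let each $F_i$ be either $U_T^{B_i}$ or $|\eta_T^{B_i}|$. Then for all $y_1,\dots,y_k$,
\[
P\{F_i>y_i\text{ for all }i\}\le\prod_iP\{F_i>y_i\}.
\]
\end{lem}

\begin{proof}
Divide $[0,T]$ into $N$ equal intervals. For $x\in[-N,N]^d$ and $1\le j\le N$, define the parent of $(x,j)$ to be $(x',j-1)$. Here $x'$ is the source of the last arrow into $x$ during the $j$th interval, and $x'=x$ if there is no such arrow. If $x'\notin[-N,N]^d$, declare that $(x,j)$ has no parent. The parent variables are independent and take finitely many values. They define discrete families, and hence discrete versions $F_i^N$ of the $F_i$, with the time integral replaced by a Riemann sum.

The event $\{F_i^N>y_i\}$ is certified by the parent variables of the members of the family of $B_i$, since changing the other variables can only enlarge that family. The families are disjoint, so the inequality holds for the $F_i^N$.

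Almost surely the true families visit finitely many sites by time $T$, and finitely many arrows begin or end at these sites by that time. For large $N$ the sites lie in the box and the arrows lie in distinct intervals. The discrete and true families then agree at all grid times. Thus $F_i^N\to F_i$ almost surely. The inequality follows at continuity points $y_i$, and then everywhere by right continuity.
\end{proof}

The next step is Newman's argument \cite{New} for negatively dependent variables.

\begin{cor}\label{cor:branching}
For every finite $B\subset\Z^d$ and all $h,T>0$,
\[
\Bigl|Ee^{-hU^B_T}-\bigl(Ee^{-hU_T}\bigr)^{|B|}\Bigr|\le h^2T^2\sum_{x,y\in B}q_T(x-y).
\]
\end{cor}

\begin{proof}
Let $x\notin B$, and put $F=hU_T^B$ and $F'=hU_T^{\{x\}}$. By Lemma~\ref{lem:BKR},
\[
D(s,t)=P\{F>s,\,F'>t\}-P\{F>s\}P\{F'>t\}\le0 .
\]
Consequently, by Lemma~\ref{lem:moments},
\begin{align*}
|\Cov(e^{-F},e^{-F'})|&=\int_0^\infty\!\!\int_0^\infty e^{-s-t}|D(s,t)|\dd s\dd t\\
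&\le-\Cov(F,F')\le h^2T^2\sum_{y\in B}q_T(x-y).
\end{align*}
Since $F+F'=hU_T^{B\cup\{x\}}$, the result follows by induction on $|B|$.
\end{proof}

\section{A Priori Bounds}\label{sec:apriori}

The two propositions of this section hold for every $p$.

\subsection{The survival probability}

For finite variance the next bound is due to Bramson and Griffeath \cite{BG}; see \cite{HLYZ} for related bounds for general Markov chains. We include a proof of the form we need.

\begin{prop}\label{prop:survival}
There is an absolute constant $C$ such that $\rho(t)\le C/R(t)$ for all $t$.
\end{prop}

\begin{proof}
Fix $t$, write $\rho=\rho(t)$, and choose $s$ so that $\bar R(s)=2/\rho$. Let $\tau=s\mathbf e$ be independent of the process. Let $N$ be the number of sites of $\eta_\tau$ that have descendants at time $\tau+t$. Then $EN=\rho$.

The field $J_x=\one\{\eta^x_t\ne\emptyset\}$ is stationary, so its covariance function is positive definite. By \eqref{eq:resolvent}, $\bar q_s$ has a nonnegative Fourier transform. Hence $\sum_z\bar q_s(z)\Cov(J_0,J_z)\ge0$, and by Lemma~\ref{lem:moments},
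\[
EN^2=\sum_z\bar q_s(z)E[J_0J_z]\ge\rho^2\bar R(s)=2\rho .
\]
By Lemmas~\ref{lem:moments} and~\ref{lem:BKR}, and because $R(\tau)\le(1+\mathbf e)R(s)$,
\[
EN^3\le\rho+3\rho^2\bar R(s)+4\rho^3E R(\tau)^2\le C\rho .
\]
The Cauchy-Schwarz inequality gives $\rho^2\le(EN(N-1))^2\le E(N-1)_+\,EN^3$. Therefore
\[
E\rho(t+\tau)=P\{N\ge1\}=\rho-E(N-1)_+\le(1-1/C)\rho .
\]
As $\rho(\cdot)$ is nonincreasing, there are absolute constants $L<\infty$ and $\vartheta<1$ with $\rho(t+Ls)\le\vartheta\rho(t)$.

Now let $t_0=0$ and $t_{i+1}=t_i+Ls_i$, where $\bar R(s_i)=2/\rho(t_i)$. Then $\bar R(s_{i+1})\ge\bar R(s_i)/\vartheta$, and so $s_{i+1}\ge s_i/\vartheta$ by \eqref{eq:concave}. Thus $t_i\to\infty$ and $t_{i+1}\le Cs_i$. For $t_i\le t\le t_{i+1}$ we obtain $\rho(t)\le2/\bar R(s_i)\le C/R(t)$.
\end{proof}

Together with Lemma~\ref{lem:range}, this shows that in both of our cases
\begin{equation}\label{eq:cutoff}
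\lim_{K\to\infty}\limsup_{n\to\infty}R(n)\rho(Kn)=0 .
\end{equation}

\subsection{Displacement by short jumps}\label{ssec:short}

Fix $\ell\ge1$. Call an arrow or a jump \emph{short} if its length is at most $\ell$, and \emph{long} otherwise. Put $V(\ell)=\sum_{|z|\le\ell}|z|^2p(z)$. For $y\in\eta_t$ and $s\le t$, consider the sum of the short jumps of the ancestral line of $y$ during $(s,t]$. Let $\Theta(T,D)$ be the largest norm of such a sum, over all $0\le s\le t\le T$ with $t-s\le D$ and all $y\in\eta_t$. We bound it by chaining along ancestors with surviving offspring, a method of \cite{DIP} that is also used in \cite{HP}.

\begin{prop}\label{prop:chain}
For each integer $k\ge3$ there is $C=C(k,d)$ such that for $1\le D\le T$ and $x>0$,
\[
P\{\Theta(T,D)>x\}\le\frac{C}{R(T)}\left[\Bigl(\frac TD\Bigr)^2\Bigl(\frac{DV(\ell)}{x^2}\Bigr)^k+T^2\Bigl(\frac\ell x\Bigr)^{2k}\right].
\]
\end{prop}

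\begin{proof}
Write $V=V(\ell)$. By the \emph{oscillation} of a path on a time interval we mean the largest norm of the sum of its short jumps in a subinterval. The short jumps of $S$ form a martingale. By the inequalities of Doob and Rosenthal, the oscillation of $S$ on an interval of length $t$ has $2k$th moment at most
\begin{equation}\label{eq:ros}
C\bigl((tV)^k+tV\ell^{2k-2}\bigr)\le C'\bigl((tV)^k+\ell^{2k}\bigr).
\end{equation}

Let $J=\lceil\log_2D\rceil$. For $0\le j\le J$, consider the mutants alive at the times $i2^j\in(0,T]$, $i\in\Z$, that have descendants $2^j$ time units later. Let $\Theta_j$ be the largest oscillation of the line of such a mutant over the preceding $2^{j+2}$ time units. Survival depends only on later arrows. Hence \eqref{eq:mto}, \eqref{eq:ros}, Proposition~\ref{prop:survival} and \eqref{eq:concave} give
\[
E\Theta_j^{2k}\le C\frac T{2^j}\rho(2^j)\bigl((2^jV)^k+\ell^{2k}\bigr)\le\frac C{R(T)}\Bigl(\frac T{2^j}\Bigr)^2\bigl((2^jV)^k+\ell^{2k}\bigr).
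\]
Let $\Theta_{-1}$ be the largest oscillation of the line of a mutant born by time $T$, over the two time units up to and including its birth. Each mutant gives birth at rate $1$, and $V\le\ell^2$. So \eqref{eq:mto} and \eqref{eq:ros} give
\[
E\Theta_{-1}^{2k}\le CT\ell^{2k}\le 3CT^2\ell^{2k}/R(T).
\]

Given $y\in\eta_t$ with $t\le T$, put $t_j=2^j(\lfloor t/2^j\rfloor-1)_+$. These times are nonincreasing in $j$. They satisfy $t-t_j<2^{j+1}$, and $t-t_j\ge2^j$ unless $t_j=0$. The line of $y$ therefore has oscillation at most $\Theta_j$ on $[t_{j+1},t_j]$, and at most $\Theta_{-1}$ on $[t_0,t]$. Since $t_J\le(t-D)_+$, we get $\Theta(T,D)\le\sum_{j=-1}^J\Theta_j$. Minkowski's inequality leads to two geometric sums, and since $1/k<1/2$ it gives
\[
\|\Theta(T,D)\|_{2k}\le CR(T)^{-1/(2k)}\bigl[(T/D)^{1/k}(DV)^{1/2}+T^{1/k}\ell\bigr].
\]
Markov's inequality completes the proof.
\end{proof}

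\section{The Occupation Measure of the Family}\label{sec:occ}

\subsection{The mean-field case}

Here Corollary~\ref{cor:branching} takes the place of the branching property, and it leads to a Riccati equation.

\begin{prop}\label{prop:mf}
In the mean-field case, define $n=n(h)$ by $hnR(n)=2$. Then as $h\to0$,
\[
m(h)\sim2/R(n)\sim\bigl(hG(n)\bigr)^{1/2}.
\]
\end{prop}

\begin{proof}
Put $b=R(n)/2$, so that $hnb=1$, and let
\[
f(t)=bE\bigl[1-e^{-hU_{tn}}\bigr]\in[0,t].
\]
Fix $K\ge1$ and $\delta\in(0,1)$, and let $0\le t\le K$. Below, $o(1)$ refers to the limit $h\to0$, and the constants in $O(\cdot)$ depend only on $K$. Set
\[
\theta=-\log(1-f(t)/b)=\frac{f(t)+o(1)}b,\qquad Y=hU_{\delta n}+\theta|\eta_{\delta n}| .
\]
Apply the Markov property at time $\delta n$, and then Corollary~\ref{cor:branching} with $B=\eta_{\delta n}$ and $T=tn$. By Lemmas~\ref{lem:moments} and~\ref{lem:range}(a),
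\[
\bigl|f(t+\delta)-bE[1-e^{-Y}]\bigr|\le\frac{K^2}b\sum_zq_{\delta n}(z)q_{Kn}(z)=o(1).
\]

We have $bEY=\delta+f(t)+o(1)$. By Lemma~\ref{lem:moments} and Minkowski's inequality,
\[
\theta^2R(\delta n)\le EY^2\le(\theta+\delta/b)^2R(\delta n),\qquad EY^3\le4(\theta+\delta/b)^3R(\delta n)^2 .
\]
Since $R(\delta n)/b\to2\delta$, Taylor's formula for $1-e^{-Y}$ yields
\[
f(t+\delta)=f(t)+\delta\bigl(1-f(t)^2\bigr)+O(\delta^2)+o(1).
\]
This is Euler's scheme for $f'=1-f^2$, $f(0)=0$. Letting $h\to0$ and then $\delta\to0$, with $K/\delta$ an integer, we conclude that $f(K)\to\tanh K$.

Finally $0\le bm(h)-f(K)\le b\rho(Kn)$, so $bm(h)\to1$ by \eqref{eq:cutoff}. The second form of the answer follows from $b^{-2}=2hn/R(n)\sim hG(n)$.
\end{proof}

\subsection{The point-recurrent case}

The following lemma is known in various forms (see \cite{NRS,MRV}). We give a proof that covers all three lines of \eqref{eq:an}.

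\begin{lem}\label{lem:fdd}
In the point-recurrent case, fix distinct times $t_1,\dots,t_k>0$ and points $x_1,\dots,x_k\in\R$. Let $y_i^n$ be the position at time $0$ of the ancestral line of the site $\lfloor a_nx_i\rfloor$ at time $nt_i$. Then $(y_i^n/a_n)_{i\le k}$ converges in law to the vector of positions at time $0$ of coalescing copies of $Z$, run backwards from the points $(t_i,x_i)$.
\end{lem}

\begin{proof}
Reverse time. Both systems can be built from independent paths by the same rule: when two paths still in use meet, the one with larger index is abandoned and its line follows the other. The outcome is determined by the paths and the order of their pairwise first meeting times. For independent copies $Z^i$ of $Z$, these times $T_{ij}$ have no atoms and are almost surely distinct, because $Z_t$ has no atoms for $t>0$.

Couple the rescaled independent walks so that they converge almost surely to the $Z^i$. It suffices to show that their rescaled meeting times $T^n_{ij}$ converge to $T_{ij}$ in probability. By quasi-left-continuity, $Z^i-Z^j$ is bounded away from $0$ on compact intervals before $T_{ij}$. Hence $\liminf T_{ij}^n\ge T_{ij}$. Conversely, for each $\eps>0$, the first time at which the two rescaled walks are within $\eps$ of each other has upper limit at most $T_{ij}$. By the strong Markov property and Lemma~\ref{lem:range}(b), they meet within a further time $\delta$ with a probability that tends to $1$ as $n\to\infty$ and then $\eps\to0$.
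\end{proof}

For bounded continuous $\varphi\ge0$ on $\R$ put
\begin{equation}\label{eq:On}
\Oc_n(\varphi)=\frac1{nb_n}\int_0^\infty\sum_{x\in\eta_t}\varphi(x/a_n)\dd t,\qquad\text{with }b_n=a_n .
\end{equation}
To describe the Brownian limit, let $(B^-,B^+)$ under $P_\eps$ be a planar Brownian motion started at $(0,\eps)$ and killed when $B^-=B^+$. Define a random measure on $\R$ by
\[
\Oc(\varphi)=\int\!\!\int_{B_t^-}^{B_t^+}\varphi(x)\dd x\dd t .
\]
As $\eps\to0$, the measures $\eps^{-1}P_\eps$, restricted to paths with lifetime greater than any fixed $\delta>0$, converge to the corresponding restriction of the excursion measure from $(0,0)$ in the half-plane. For $d=1$ we denote this excursion measure by $\N$.

\begin{prop}\label{prop:pr}
In the point-recurrent case, the limit
\[
L(\varphi)=\lim_{n\to\infty}a_nE\bigl[1-e^{-\Oc_n(\varphi)}\bigr]
\]
exists and depends only on $\varphi$ and the law of $Z$. Moreover $0<L(1)<\infty$. If $Z$ is Brownian motion, then $L(\varphi)=\N[1-e^{-\Oc(\varphi)}]$ and $L(1)=\kappa$.
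\end{prop}

\begin{proof}
Suppose first that $\varphi$ has compact support, with modulus of continuity $\omega$, and restrict the time integral in \eqref{eq:On} to $[0,Kn]$. Let $Y^x$ be the resulting variable for the family of $x$. Let $I=[0,\eps a_n]\cap\Z$ and $Y^I=\sum_{x\in I}Y^x$.

The variables $Y^I$ are bounded uniformly in $n$. Up to $o(1)$, the $k$th moment of $Y^I$ is the integral, against $\prod_i\varphi(x_i)\dd x_i\dd t_i$, of the probability that $y_1^n,\dots,y_k^n\in I$. By Lemma~\ref{lem:fdd} and bounded convergence all moments converge. Hence $Y^I$ converges in law to a variable $Y_\eps$ whose law depends on $p$ only through $Z$.

We now pass from an interval to a single site. By inclusion-exclusion,
\[
0\le\sum_{x\in I}\bigl(1-e^{-Y^x}\bigr)-\bigl(1-e^{-Y^I}\bigr)\le\sum_{x,y\in I,\ x\ne y}Y^xY^y .
\]
By Lemma~\ref{lem:moments}, each term on the right has mean at most $(K\|\varphi\|_\infty/a_n)^2$. By translation invariance, $|Ee^{-Y^x}-Ee^{-Y^0}|\le K\omega(\eps)/a_n$ for $x\in I$. Thus
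\[
\limsup_{n\to\infty}\Bigl|a_nE[1-e^{-Y^0}]-\eps^{-1}E[1-e^{-Y_\eps}]\Bigr|\le\eps K^2\|\varphi\|_\infty^2+K\omega(\eps).
\]
It follows that the first term converges as $n\to\infty$, the second converges as $\eps\to0$, and the limits agree.

The truncations can be removed uniformly in large $n$. Cutting time at $Kn$ changes $a_nE[1-e^{-\Oc_n(\varphi)}]$ by at most $a_n\rho(Kn)$, which is controlled by \eqref{eq:cutoff}. Cutting $\varphi$ off outside $[-K',K']$ then changes it by at most $\|\varphi\|_\infty\int_0^KP\{|S_{nt}|>K'a_n\}\dd t$. So $L(\varphi)$ exists and is finite. The inequality $1-e^{-y}\ge y-y^2/2$, applied to $y=U_{\delta n}/(na_n)$, gives $L(1)\ge\delta-C\delta^2$, which is positive for small $\delta$.

Now let $Z$ be Brownian motion. We use the self-duality of coalescing Brownian motions \cite{TW}. It says that the probability that the backward paths from the points $(t_i,x_i)$ all end in $[0,\eps]$ equals the $P_\eps$-probability that $B^-_{t_i}\le x_i\le B^+_{t_i}$ for all $i$. Comparing moments, $Y_\eps$ has the $P_\eps$-law of $\Oc(\varphi)$ with time restricted to $[0,K]$. Times in $[0,\delta]$ contribute at most $\delta\|\varphi\|_\infty$ to $\eps^{-1}E_\eps\Oc(\varphi)$, so we may let $\eps\to0$. Removing the truncations by monotone convergence gives $L(\varphi)=\N[1-e^{-\Oc(\varphi)}]$.

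Finally, $B^+-B^-$ has generator $d^2/dx^2$. So $v(\eps)=E_\eps e^{-\Oc(1)}$ is the bounded solution of $v''(x)=xv(x)$ with $v(0)=1$. That is, $v=\mathrm{Ai}/\mathrm{Ai}(0)$, and $L(1)=-v'(0)=\kappa$, as in \cite{DM}.
\end{proof}

\subsection{Finite variance}

Suppose that $p$ has finite variance, in any dimension. Define $\Oc_n$ by \eqref{eq:On} with $a_n=\sigma\sqrt n$ and $b_n=b(a_n)$. For $d=1$ this is the previous definition. For $d\ge2$, Lemma~\ref{lem:range} and \eqref{eq:G} give $b_n\sim R(n)/2$.

For $d\ge2$, let $\N$ be the excursion measure from $0$ of the super-Brownian motion $(\mu_t)$ with log-Laplace equation $\partial_tv=\frac12\Delta v-v^2$, and let $\Oc=\int_0^\infty\mu_t\dd t$. In all dimensions $\N\{\Oc\ne0\}=\infty$, and by a first moment computation $\Oc$ gives no mass to the unit sphere, $\N$-almost everywhere. Let $\mathcal E$ be the event that $\Oc$ gives positive mass to $\{|x|>1\}$.

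\begin{prop}\label{prop:fv}
If $p$ has finite variance, then for all bounded continuous $\varphi\ge0$,
\[
\lim_{n\to\infty}b_nE\bigl[1-e^{-\Oc_n(\varphi)}\bigr]=\N\bigl[1-e^{-\Oc(\varphi)}\bigr]<\infty .
\]
Moreover $\N(\mathcal E)=A_d$.
\end{prop}

\begin{proof}
Let $d\ge2$, and put $\mu^n_t=b_n^{-1}\sum_{x\in\eta_{nt}}\delta_{x/a_n}$. Bramson, Cox and Le~Gall \cite[Theorem 4]{BCL} proved the following under our assumptions on $p$. If $F$ is a bounded continuous function on Skorokhod space that vanishes on paths extinct by some fixed time $\delta>0$, then $b_nEF(\mu^n)\to\N[F]$. Apply this to $F(\mu)=1-\exp(-\int_\delta^K\mu_t(\varphi)\dd t)$. The omitted times contribute at most $\delta\|\varphi\|_\infty+b_n\rho(Kn)$, so the first claim follows from \eqref{eq:cutoff}. The identity $\N(\mathcal E)=w(0)$ is Iscoe's theorem \cite{Isc}.

For $d=1$ the first claim is in Proposition~\ref{prop:pr}. Also $\N(\mathcal E)=\lim_{\eps\to0}v(0,\eps)/\eps$, where $v$ is bounded and harmonic in the triangle $\{-1<x<y<1\}$, equal to $0$ on the diagonal and to $1$ on the other two sides. Extend $v$ to the square $(-1,1)^2$ by odd reflection. Map the unit disk conformally onto the square, fixing $0$. By the Schwarz-Christoffel formula the derivative of this map at $0$ has modulus $1/J$, where
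\[
J=\int_0^1(1+s^4)^{-1/2}\dd s=\frac{\Gamma(1/4)^2}{8\sqrt\pi}.
\]
In the disk, $v$ becomes the harmonic function with values $\pm1$ on two half-circles, whose gradient at the center has length $4/\pi$. So $|\nabla v(0,0)|=4J/\pi$. This gradient is normal to the diagonal, and hence $\N(\mathcal E)=4J/(\pi\sqrt2)=A_1$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Feynman-Kac Representation}

Fix $\ell,T\ge1$, and recall the terminology of section~\ref{ssec:short}. Let $\eta'_t\subset\eta_t$ consist of the mutants whose ancestral lines have no long jump. By \eqref{eq:mto},
\begin{equation}\label{eq:lost}
E\int_0^T|\eta_t\setminus\eta'_t|\dd t\le T^2H(\ell).
\end{equation}
Let $\tau_r$ be the first time at which $\eta'_t$ contains a point of norm greater than $r$. Define
\[
\lambda_r(x)=\sum_{z:\ |z|>\ell,\ |x+z|>r}p(z)
\]
and
\begin{equation}\label{eq:FK}
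\tilde u(r)=E\Bigl[1-\one\{\tau_r>T\}\exp\Bigl(-\int_0^T\sum_{x\in\eta'_t}\lambda_r(x)\dd t\Bigr)\Bigr].
\end{equation}

\begin{prop}\label{prop:FK}
For all $r,y>0$ we have $u(r)\ge\tilde u(r)$ and
\[
u(r+y)\le\tilde u(r)+\rho(T)+(TH(\ell))^2+P\{\Theta(T,T)>y\}.
\]
\end{prop}

\begin{proof}
Call a long arrow an \emph{exit arrow} if it ends at a point of norm greater than $r$. An exit arrow never adds a point to $\eta'$, and before time $\tau_r$ it cannot remove one. So the process $\eta'$ stopped at $\tau_r$ is a function of the other arrows, and is independent of the exit arrows. Consequently $\tilde u(r)$ is the probability that either $\tau_r\le T$ or an exit arrow starts from a point of $\eta'$ by time $T$. Both events imply $M>r$, which proves the lower bound.

By \eqref{eq:lost}, the expected number of long arrows that start from $\eta\setminus\eta'$ by time $T$ is at most $(TH(\ell))^2$. Suppose that there are none, that $\eta_T=\emptyset$, and that $\Theta(T,T)\le y$. Then the line of any mutant at distance greater than $r+y$ has at most one long jump. If it has none, then $\tau_r\le T$. If it has one, that jump starts in $\eta'$ and ends within distance $y$ of the mutant, so it is an exit arrow.
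\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

We first prove \eqref{eq:onejump}. Define $n=n(r)$ by $H(r)nR(n)=2$. By Propositions~\ref{prop:mf} and~\ref{prop:pr} and Lemma~\ref{lem:range},
\begin{equation}\label{eq:order}
m(H(r))\asymp1/R(n).
\end{equation}
Let $\beta=\alpha\wedge2$. We have $R(t)=t^{\varrho+o(1)}$, with $\varrho=1$ in the mean-field case and $\varrho=1/\beta$ in the point-recurrent case. Hence
\[
n=r^{\alpha/(1+\varrho)+o(1)},\qquad nV(r)/r^2=r^{\alpha/(1+\varrho)-\beta+o(1)}\longrightarrow0 .
\]
The convergence is clear if $\alpha\le2$. If $\alpha>2$ it holds because $\alpha<\alpha_*=2(1+\varrho)$.

Fix $\eps\in(0,1)$ and $K\ge1$. Take $T=Kn$ and $\ell=r^{1-\zeta}$, with $\zeta>0$ so small that
\[
(TH(\ell))^2=R(n)^{-2}r^{2\alpha\zeta+o(1)}=o(1/R(n)).
\]
Proposition~\ref{prop:chain}, with $k$ large, gives $P\{\Theta(T,T)>\eps r\}=o(1/R(n))$. On the event $\Theta(T,T)\le\eps r$, every $x\in\eta_t'$ with $t\le T$ has $|x|\le\eps r$. Thus $\tau_r>T$ on this event, and for all such $x$,
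\[
H((1+\eps)r)\le\lambda_r(x)\le H((1-\eps)r).
\]
Insert these bounds in \eqref{eq:FK}. In the lower bound, replacing $\int_0^T|\eta'_t|\dd t$ by $U_\infty$ costs at most $(TH(\ell))^2+\rho(T)$, by \eqref{eq:lost}. Proposition~\ref{prop:FK} now gives
\begin{align*}
u(r)&\ge m\bigl(H((1+\eps)r)\bigr)-\rho(Kn)-o(1/R(n)),\\
u((1+\eps)r)&\le m\bigl(H((1-\eps)r)\bigr)+\rho(Kn)+o(1/R(n)).
\end{align*}
The function $m$ is increasing and concave with $m(0)=0$, so $m(sh)/m(h)$ always lies between $1$ and $s$. Let $r\to\infty$, then $K\to\infty$, and then $\eps\to0$. By \eqref{eq:cutoff}, \eqref{eq:order} and the regular variation of $H$, we obtain \eqref{eq:onejump}.

It remains to evaluate $m(H(r))$. Note that $H(r)\sim(2c/\alpha)r^{-\alpha}$ if $d=1$, and $H(r)\sim(2\pi c/\alpha)r^{-\alpha}$ if $d=2$. In the mean-field case $\log n\sim\frac\alpha2\log r$. Proposition~\ref{prop:mf} and the asymptotics of $G$ then give the first two and the last two lines of \eqref{eq:table}.

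In the point-recurrent case choose $n'$ with $H(r)n'a_{n'}=1$, and write $a=a_{n'}$. Proposition~\ref{prop:pr} gives $m(H(r))\sim L(1)/a$. In the three lines of \eqref{eq:an} we have, respectively,
\[
a^{1+\alpha}\sim\tfrac\alpha2r^\alpha,\qquad a^3\sim\tfrac43r^2\log r,\qquad a^3=\sigma^2/H(r).
\]
These give the remaining lines of \eqref{eq:table}, with $\kappa_\alpha=(2/\alpha)^{1/(1+\alpha)}L(1)$. \qed

\subsection{Proof of Theorems \ref{thm:main}(b) and \ref{thm:iff}}

From now on $p$ has finite variance. Put $n=r^2/\sigma^2$, so that $a_n=r$, and write $b=b(r)\asymp R(n)$. We treat three situations together, and attach to each a measure $\nu$ on $\R^d\setminus\{0\}$:
\begin{enumerate}
\item[(i)] $r^2b(r)H(r)\to0$, and $\nu=0$;
\item[(ii)] $d=1$ and $\alpha=3$ in Theorem~\ref{thm:main}, and $\nu(\mathrm dz)=c\sigma^{-2}|z|^{-4}\dd z$;
\item[(iii)] $d\ge3$ and $\alpha=4$ in Theorem~\ref{thm:main}, and $\nu(\mathrm dz)=c\gamma\sigma^{-4}|z|^{-d-4}\dd z$.
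\end{enumerate}
All the other cases of Theorem~\ref{thm:main}(b) fall under (i). In each situation $nbH(r)$ is bounded, and the measures $nb\sum_zp(z)\delta_{z/r}$ converge weakly to $\nu$ outside every ball around the origin. Let $\lambda(x)=\nu\{z:|x+z|>1\}$ for $|x|<1$, let $\lambda(x)=0$ otherwise, and set
\begin{equation}\label{eq:A}
A=A_d+\N\bigl[1-e^{-\Oc(\lambda)};\ \mathcal E^c\bigr].
\end{equation}
Then $A=A_d$ in situation (i). In (ii) and (iii) we have $A>A_d$, because $\N\{\Oc\ne0\}=\infty$ while $\N(\mathcal E)<\infty$. Theorem~\ref{thm:main}(b) and the sufficiency in Theorem~\ref{thm:iff} therefore follow from the next result.

\begin{prop}\label{prop:diffusive}
In each of the situations \emph{(i)--(iii)}, $A<\infty$ and $b(r)u(r)\to A$.
\end{prop}

\begin{proof}
Take $T=Kn$ and $\ell=r^{9/10}$. Since $\ell^2b(\ell)H(\ell)$ is bounded, $nH(\ell)\le r^{2/5+o(1)}/b$. As $b$ is at least of order $r$,
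\begin{equation}\label{eq:longsmall}
nH(\ell)\to0,\qquad (TH(\ell))^2=o(1/b).
\end{equation}
Let $\Oc'(\varphi)=(nb)^{-1}\int_0^T\sum_{x\in\eta'_t}\varphi(x/r)\dd t$. Then $\Oc'\le\Oc_n$ and $E\Oc'(1)\le K/b$. By \eqref{eq:lost},
\begin{equation}\label{eq:compare}
0\le bE\bigl[e^{-\Oc'(\varphi)}-e^{-\Oc_n(\varphi)}\bigr]\le\|\varphi\|_\infty K^2nH(\ell)+b\rho(Kn).
\end{equation}

\emph{Lower bound.} Let $\varphi\ge0$ be bounded and continuous, zero near the unit sphere, and at most $\lambda$ in the unit ball. We have $nb\lambda_r(rx)\to\lambda(x)$ uniformly on compact subsets of the open unit ball. So on $\{\tau_r>T\}$ the integral in \eqref{eq:FK} is at least $\Oc'(\varphi)-o(1)\Oc'(1)$. Hence
\[
bu(r)\ge bE[1-e^{-\Oc'(\varphi)}]-o(1).
\]
By \eqref{eq:compare}, \eqref{eq:cutoff} and Proposition~\ref{prop:fv}, $\liminf bu(r)\ge\N[1-e^{-\Oc(\varphi)}]$. Let $\varphi$ increase to $\lambda$ inside the ball and to $\infty$ outside it. This gives $\liminf bu(r)\ge A$.

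\emph{Upper bound.} Fix $\eps,\theta>0$. Let $\chi:\R^d\to[0,1]$ be continuous, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge1+\eps/2$. We first show that the event
\[
\mathcal T=\{\tau_{(1+\eps)r}\le T,\ \Oc'(\chi)\le\theta\}
\]
is negligible, in the sense that
\begin{equation}\label{eq:thin}
\lim_{\theta\to0}\limsup_{r\to\infty}bP(\mathcal T)=0 .
\end{equation}
Let $\delta\in(0,1)$. By Proposition~\ref{prop:chain} with $k=30$,
\[
\limsup_{r\to\infty}bP\{\Theta(T,\delta n)>\eps r/2\}\le C(\eps,K)\,\delta^{28}.
\]
Suppose that $\mathcal T$ occurs and $\Theta(T,\delta n)\le\eps r/2$. Write $\xi_s=\{x\in\eta'_s:|x|>(1+\eps/2)r\}$. The line that reaches distance greater than $(1+\eps)r$ at time $\tau_{(1+\eps)r}$ lies in $\xi_s$ throughout the preceding $\delta n$ time units. In particular this period does not contain time $0$. It therefore contains $I_j\cup I_{j+1}$ for some $1\le j\le3K/\delta$, where $I_j=[j\delta n/3,(j+1)\delta n/3]$.

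Since $\int_0^T|\xi_s|\dd s\le\theta nb$, there is a first time $s\in I_j$ with $|\xi_s|\le3\theta b/\delta$. Some member of $\xi_s$ has descendants at time $s+\delta n/3$. By the strong Markov property, Proposition~\ref{prop:survival} and \eqref{eq:concave}, the probability of this for a given $j$ is at most
\[
\rho(\delta n/3)\cdot\frac{3\theta b}\delta\cdot\rho(\delta n/3)\le\frac{C\theta}{\delta^3b}.
\]
Sum over $j$, let $\theta\to0$, and then let $\delta\to0$. This proves \eqref{eq:thin}.

Next let $\varphi_1\ge0$ be a bounded continuous function equal to $\nu\{z:|x+z|>1+2\eps\}$ for $|x|\le1+\eps$. On that ball $nb\lambda_{(1+2\eps)r}(rx)\to\varphi_1(x)$ uniformly. Put $\varphi=\varphi_1+\Lambda\chi$ with $\Lambda>0$. Consider the random variable inside the expectation \eqref{eq:FK} for the radius $(1+2\eps)r$. On $\{\tau_{(1+\eps)r}>T\}$ it is at most $1-e^{-\Oc'(\varphi)}+o(1)\Oc'(1)$. On $\{\Oc'(\chi)>\theta\}$ it is at most $(1-e^{-\Oc'(\varphi)})/(1-e^{-\Lambda\theta})$, since this ratio is at least $1$. What remains is the event $\mathcal T$. Therefore
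\[
b\tilde u((1+2\eps)r)\le\frac{bE[1-e^{-\Oc_n(\varphi)}]}{1-e^{-\Lambda\theta}}+bP(\mathcal T)+o(1).
\]
By Proposition~\ref{prop:fv}, the numerator converges to a limit that is at most
\[
A_\eps=A_d+\N[1-e^{-\Oc(\varphi_1)};\ \mathcal E^c]<\infty .
\]
Also $A_\eps\le A$, because $\varphi_1\le\lambda$ in the open unit ball. Letting $\Lambda\to\infty$ and then $\theta\to0$, we obtain
\begin{equation}\label{eq:tildeupper}
\limsup_{r\to\infty}b\tilde u((1+2\eps)r)\le A_\eps .
\end{equation}

To return to $u$ we must sharpen the last term in Proposition~\ref{prop:FK}, because short jumps now cover distances of order $r$ in time $T$. That term was used only for a line that travels farther than $y=\eps r$ after its single long jump. If it does so within time $\delta n$, then $\Theta(T,\delta n)>\eps r$. Otherwise some long arrow leaving the family by time $T$ has descendants $\delta n$ time units later. The expected number of such arrows is $TH(\ell)\rho(\delta n)$, which is $o(1/b)$ by \eqref{eq:longsmall}. The proof of Proposition~\ref{prop:FK} thus gives
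\[
u((1+3\eps)r)\le\tilde u((1+2\eps)r)+\rho(Kn)+P\{\Theta(T,\delta n)>\eps r\}+o(1/b).
\]
Multiply by $b$, and let $r\to\infty$, then $\delta\to0$, and then $K\to\infty$. By \eqref{eq:tildeupper} and \eqref{eq:cutoff},
\[
\limsup_{r\to\infty}b(r)u((1+3\eps)r)\le A_\eps .
\]
Since $b$ is regularly varying, $b(r)u(r)$ is bounded, so $A<\infty$ by the lower bound. Letting $\eps\to0$ gives $\limsup b(r)u(r)\le A$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:iff}]
Suppose that $r^2b(r)H(r)\not\to0$. Then there is $c_0>0$ such that $nbH(2r)\ge c_0$ along a sequence $r\to\infty$. Repeat the lower bound above with $\ell=2r$. The variance is finite, so $nH(\ell)\to0$, and \eqref{eq:compare} applies as before. Now $\lambda_r(x)=H(2r)$ for $|x|\le r$, so the constant $c_0$ can take the place of $\lambda$. Along the sequence,
\[
\liminf b(r)u(r)\ge A_d+\N\bigl[1-e^{-c_0\Oc(1)};\ \mathcal E^c\bigr]>A_d .\qedhere
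\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:front}}

Let $X'_t\le X_t+1$ be the leftmost site not held by a mutant. By symmetry, the process $1-X'$ has the same law as $X$. Two facts are known under finite variance alone. The variables $X_t-X'_t$, $t\ge0$, are tight \cite{BMV}. The diffusively rescaled configuration converges, as a measure-valued process, to Lebesgue measure on a half-line with a Brownian endpoint \cite{AS}. Hence the finite-dimensional distributions of the rescaled $X$ and $X'$ converge jointly to those of a single Brownian motion.

Suppose that $r^3H(r)\to0$. Let $M_T$ be the maximal displacement of one family up to time $T$. The probability that an arrow longer than $x/2$ leaves the family by time $T$ is at most $TH(x/2)$. Arguing as in Proposition~\ref{prop:FK}, with $\ell=x^{9/10}$, we get
\[
P\{M_T>x\}\le TH(x/2)+(TH(\ell))^2+P\{\Theta(T,T)>x/2\}.
\]
Take $T=\delta n$ and sum over $x=\eps\sqrt n+j$, $j\ge0$. The sums of the first two terms tend to $0$ as $n\to\infty$. For the third, use Proposition~\ref{prop:chain} with $k=30$. The result is
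\[
\limsup_{n\to\infty}P\Bigl\{\max_{t\le\delta n}X_t>\eps\sqrt n\Bigr\}\le C(\eps)\,\delta^{29}.
\]
Apply this bound, and its mirror image for $X'$, at the times $t_j=j\delta n\le Kn$, using monotonicity and the Markov property. With probability tending to $1$ as $n\to\infty$ and then $\delta\to0$,
\[
X'_{t_j}-\eps\sqrt n-1\le X_t\le X_{t_j}+\eps\sqrt n\quad\text{for all such $j$ and all }t\in[t_j,t_{j+1}].
\]
Together with the convergence of finite-dimensional distributions, this proves convergence in law.

Conversely, assume convergence in law. Choose $\delta>0$ so that for large $r$, with probability at least $1/2$, both $X$ and $X'$ stay in $[-r/4,r/4]$ up to time $\delta r^2$. Until one of them leaves this interval, every site in $[-r/2,-r/4)$ is held by a mutant. These sites send arrows of length greater than $r$ to the right at total rate at least $rH(r)/10$. The first such arrow makes $X$ jump by at least $r/4$ and leave the interval. So a jump of this size occurs by time $\delta r^2$ with probability at least $\delta r^3H(r)/20$. Since the limit process is continuous, $r^3H(r)\to0$. \qed

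\end{document}
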